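# A direct proof of the Σ₂ characterization of learnable families of structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhenov, Fokina and San Mauro proved that a countable family of structures is learnable from informant if and only if its members are distinguished by infinitary Σ₂ sentences. Their proof constructs a Turing computable embedding and applies a relativized Pullback Theorem, which rests on forcing. We give a short proof from the definitions. The distinguishing sentences are written down in one line and verified by inspecting two sequences. The same argument characterizes learnability by an $X$-computable learner, for every oracle $X$.

## 1. The theorem

We use the setting of [1]. All structures have domain $\omega$ and a fixed finite signature $L$. As in [1], functions and constants are replaced by their graphs, so $L$ is relational. Formulas may use equality.

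An *informant* for a structure $\mathcal A$ is an infinite sequence giving all positive and negative atomic data about $\mathcal A$. Each entry reports, for each $P\in L$, one tuple $\bar k$ and the truth value of $P(\bar k)$ in $\mathcal A$. Every $P(\bar k)$ is eventually reported on. A *learner* is any function from finite initial segments of informants to $\omega\cup\{?\}$.

Let $\mathfrak K=\{\mathcal B_i\}$ be a finite or countably infinite family of pairwise non-isomorphic structures. Let $\nu$ be an effective enumeration of a class containing $\mathfrak K$, and put
$$E_i=\{e:\nu(e)\cong\mathcal B_i\}.$$
All we use about $\nu$ is that the sets $E_i$ are nonempty and pairwise disjoint.

A learner *learns* $\mathfrak K$ if, for every $i$ and every informant for an isomorphic copy of $\mathcal B_i$, its output is eventually constant with value in $E_i$. If such a learner exists, $\mathfrak K$ is *$\mathbf{InfEx}_{\cong}[\nu]$-learnable*.

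A *$\Sigma^{\mathrm{inf}}_2$ sentence* is a countable disjunction of sentences of the form
$$\exists\bar x\,\bigwedge_l\forall\bar y_l\,\varphi_l(\bar x,\bar y_l),$$
where the conjunction is countable and each $\varphi_l$ is a finite quantifier-free formula.

**Theorem** ([1, Theorem 3.1]). *The following are equivalent.*

1. *$\mathfrak K$ is $\mathbf{InfEx}_{\cong}[\nu]$-learnable.*
2. *There are $\Sigma^{\mathrm{inf}}_2$ sentences $\psi_i$ such that $\mathcal B_j\models\psi_i$ if and only if $i=j$.*

## 2. Previous proofs and what is new

The difficulty lies in (1)⇒(2). I know of three routes to it.

**Pullback.** The proof in [1] introduces an oracle and an auxiliary class of ordered structures in an infinite signature. It builds an embedding of $\mathfrak K$ into that class by stages. It then applies a relativization of the Pullback Theorem of Knight, Miller and Vanden Boom [7]. The authors remark that even the special case they need seems to require the forcing machinery, and they ask whether the sentences can be constructed explicitly [1, §3.4].

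The analogue for learning from text [2] is also proved with a pullback theorem. The recent papers [3] and [5] quote this implication from [1]. Cipriani and Rossegger [5] use it to derive a back-and-forth characterization of learnability.

**Descriptive set theory.** The presentations on which a learner settles in $E_i$ form a $\mathbf\Sigma^0_2$ set. One can take its Vaught transform and apply Vaught's level-by-level form of the Lopez-Escobar theorem [9]. This is brief only because the cited results contain the work.

**Locking.** The most elementary route is that of Martin and Osherson, who proved a similar theorem in a different model of inquiry ([8, p. 79, Corollary (52)], as cited in [1]). In outline, their method has three steps. One first adapts the locking lemma of Blum and Blum [4] to pairs consisting of a finite data sequence and a finite assignment of elements to variables. One then extracts "tip-offs", which are collections of sets of universal formulas. Finally, one turns these into sentences.

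**This paper.** We run the learner on *arbitrary tuples of elements, with repetitions allowed*, and transcribe the definition of convergence into a sentence, formula $(*)$ below. This has three effects.

- No forcing, topology, oracle, embedding or auxiliary class is needed, and no outside result is used.
- The bookkeeping of the locking route disappears. There, data and an assignment must be extended together, so that the data stay true and both become complete. Here any concatenation of tuples is a legal input, and the whole construction is the sequence $0\,\bar b_0\,1\,\bar b_1\cdots$.
- There is no intermediate characterization. The sentence is given explicitly in terms of the learner, which in this sense answers the question in [1, §3.4].

The diagonal idea is that of Blum and Blum. Its connection with universal formulas goes back at least to Martin and Osherson, and the quantifier pattern of $(*)$ is that of a Vaught transform. The contribution is the formulation that reduces these ideas to one formula and two short checks. Our proof of (2)⇒(1) is Gold's identification by enumeration [6], as in [1].

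## 3. The proof

### (1)⇒(2)

Let $M$ learn $\mathfrak K$.

**Running $M$ on a tuple.** For each $P\in L$, fix a list of the tuples of its arity in order of nondecreasing maximum. The *standard informant* of a structure reports on the tuples in this order. Its first $n$ entries mention only numbers below $n$.

Given a tuple $\bar a$ in a structure, let $c_0,\dots,c_{n-1}$ be its distinct entries in order of first occurrence. Write $M(\bar a)$ for the output of $M$ on the first $n$ entries of the standard informant, where each number $k$ is read as the element $c_k$. We note two facts.

**(a)** *For each length of $\bar x$, the condition "$M(\bar x)\in E_i$" is expressed by a quantifier-free formula.* Indeed, $M(\bar a)$ depends only on which atomic formulas, including equalities, $\bar a$ satisfies. There are finitely many such formulas, so the condition is a Boolean combination of them.

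**(b)** *If $a_0,a_1,\dots$ lists all of $\mathcal B_j$, possibly with repetitions, then $M(a_0\cdots a_s)$ is eventually constant with value in $E_j$.* Indeed, the distinct entries $c_0,c_1,\dots$ renumber $\mathcal B_j$ bijectively. So $M$ is reading initial segments, of lengths tending to infinity, of the standard informant for a copy of $\mathcal B_j$.

**The sentences.** By (a), the following is a $\Sigma_2^{\mathrm{inf}}$ sentence:
$$\psi_i\ :=\ \bigvee_{n\ge1}\exists x_1\dots x_n\ \bigwedge_{m\ge0}\forall y_1\dots y_m\ \big[\,M(\bar x\bar y)\in E_i\,\big].\tag{$*$}$$

*Suppose $\mathcal B_j\models\psi_i$*, with witness $\bar a$. Along the list
$$\bar a\ 0\ 1\ 2\ \cdots$$
the output is eventually in $E_i$. By (b), $i=j$.

*Suppose $\mathcal B_j\not\models\psi_i$.* Then every nonempty tuple in $\mathcal B_j$ has an extension with output outside $E_i$. Choose tuples $\bar b_0,\bar b_1,\dots$ in turn so that $M(0\,\bar b_0\cdots k\,\bar b_k)\notin E_i$ for every $k$. Along the list
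$$0\ \bar b_0\ 1\ \bar b_1\ 2\ \bar b_2\ \cdots$$
the output is infinitely often outside $E_i$. By (b), $i\ne j$.

### (2)⇒(1)

Fix $e_i\in E_i$. A *candidate* consists of an index $i$, a disjunct $\exists\bar x\bigwedge_l\forall\bar y_l\,\varphi_l$ of $\psi_i$, and a tuple $\bar a$ of numbers proposed as its witness. There are countably many candidates, so fix a list of them.

A finite amount of data *refutes* a candidate if, for some $l$ and $\bar b$, it reports on every relational atom of $\varphi_l(\bar a,\bar b)$ and this formula evaluates to false. The learner finds the first unrefuted candidate and outputs its $e_i$. If there is none, it outputs "?".

Consider an informant for some $\mathcal A\cong\mathcal B_j$. A candidate whose witness is correct in $\mathcal A$ is never refuted. Every other candidate is refuted from some stage on. Since $\mathcal A$ satisfies $\psi_j$ and no other $\psi_i$, there is a first correct candidate, and its index is $j$. Once its finitely many predecessors are refuted, the learner outputs $e_j$ forever. ∎

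## 4. The effective version

The theorem is now fully proved. The stated advantage of the method of [1] is a bound on the Turing complexity of learners [1, Corollary 4.1]. The direct proof retains this bound and gives an exact criterion.

Call a $\Sigma_2^{\mathrm{inf}}$ sentence *$X$-computable* if its disjunction and conjunctions are $X$-computably enumerable, uniformly.

**Corollary.** *For any oracle $X$, the following are equivalent.*

1. *Some $X$-computable learner learns $\mathfrak K$.*
2. *There is a uniformly $X$-computable sequence $(\chi_e)_{e\in\omega}$ of $\Sigma_2^{\mathrm{inf}}$ sentences such that, for every $j$,*
$$\emptyset\ne\{e:\mathcal B_j\models\chi_e\}\subseteq E_j.$$

*Proof.* Given an $X$-computable learner $M$, let $\chi_e$ be $(*)$ with $\{e\}$ in place of $E_i$. Each quantifier-free part is computed by running $M$ on finitely many inputs, so the sequence is uniformly $X$-computable.

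If $\mathcal B_j\models\chi_e$ with witness $\bar a$, then (b) applied to $\bar a\,0\,1\,2\cdots$ gives $e\in E_j$. Suppose $\mathcal B_j$ satisfies no $\chi_e$. Then every nonempty tuple $\bar c$ either has $M(\bar c)={?}$ or has an extension with a different output. Build $0\,\bar b_0\,1\,\bar b_1\cdots$, choosing $\bar b_k$ to change the output whenever the current output is a number. Along this list $M$ does not converge to a number, contrary to (b).

Conversely, enumerate $X$-computably the candidates arising from the sentences $\chi_e$, labelling each by its $e$. On data of length $s$, consider only the candidates and conjuncts enumerated within $s$ steps, and only tuples $\bar b$ with entries below $s$. Output the label of the first candidate not refuted by this finite search, or "?" if there is none.

This learner is $X$-computable. Every candidate is eventually considered, and every refutation is eventually found. On an informant for a copy of $\mathcal B_j$, the output therefore converges to the label of the first correct candidate, which lies in $E_j$. ∎

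To recover [1, Corollary 4.1], suppose that the sentences $\psi_i$ and indices $e_i\in E_i$ are given $X$-computably, and take $\chi_e=\bigvee\{\psi_i:e_i=e\}$.

In the other direction, the construction in [1] uses an oracle for the index sets $E_i$, which can be $\Pi^0_3$-complete even when the learner is computable [1, §3.4]. The sentences $\chi_e$ are computed from the learner alone.
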